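# Optimal variable selection under endogeneity in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a sparse regression with endogenous regressors, Fan and Liao (2014) proved that some local minimizer of a focused GMM criterion has the oracle property. With $s$ important regressors among $p\ge n$, they require $s^3\log p=o(n)$ and a minimal signal much larger than $s\sqrt{\log p/n}$. We construct a multistage focused GMM estimator. In linear models with sub-Gaussian design, it recovers the support once $n\ge Cs\log p$ and the minimal signal exceeds $C\sqrt{\log p/n}$. Both orders are optimal, even without endogeneity. Neither a sparse first stage nor an irrepresentable condition is needed. The instruments of unimportant regressors may be invalid, provided over-identification reveals this. When $s\log p=o(n)$, the estimator is asymptotically normal with the efficient GMM variance of the true submodel. In nonlinear models, the signal condition gains a term $s/n$, and normality also requires $s^2=o(n)$. For linear models with valid instruments, the estimator is computed from $O(\log s)$ convex programs.

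## 1. Introduction

Consider the sparse linear model
$$Y=X^\top\beta_0+\varepsilon,\tag{1.1}$$
where the dimension $p$ of $X$ may far exceed the sample size $n$. The goal is to find $S=\{j:\beta_{0j}\ne0\}$ and to make inference on $\beta_{0S}$. Let $s\ge|S|\ge1$ be a known bound on the sparsity, and let $d_n=\frac12\min_{j\in S}|\beta_{0j}|$. With independent Gaussian noise and a well-conditioned design, $S$ can be recovered when
$$n\gtrsim s\log p,\qquad d_n\gtrsim\sqrt{\log p/n};\tag{1.2}$$
see Zhang (2013) and Ndaoud (2020). We ask whether (1.2) still suffices when $X$ is correlated with $\varepsilon$.

We use the framework of Fan and Liao (2014). The residual is $\varepsilon=g(Y,X^\top\beta_0)$ for a known function $g$, with $g(y,t)=y-t$ in (1.1). Each regressor $X_j$ has a pair $V_j=(F_j,H_j)^\top$ of working instruments, and
$$E[g(Y,X^\top\beta_0)V_j]=0\qquad\text{for }j\in S.\tag{1.3}$$
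If the $V_j$ are functions of a vector $W$ with $E(\varepsilon|W)=0$, then (1.3) holds for every $j$. If only $E(\varepsilon|X_S)=0$ is known, one takes $V_j$ to be a function of $X_j$, and (1.3) may fail outside $S$.

Theorem 4.1 of Fan and Liao states that their penalized focused GMM (FGMM) criterion has a local minimizer that is asymptotically normal and has support $S$. With the SCAD or MCP penalty, its rate conditions are
$$s^3\log p=o(n),\qquad d_n\gg s\sqrt{\log p/n}+s^3\log s/n.\tag{1.4}$$

Several other approaches have been developed.

- Gautier and Tsybakov (2012), Gautier and Rose (2021) and Belloni et al. (2018) extend the Dantzig selector to moment conditions. Thresholding these estimators selects $S$ if $d_n$ exceeds $\sqrt{\log p/n}$ divided by an $\ell_\infty$ sensitivity. Under singular value conditions alone, this guarantee can require $d_n\gtrsim\sqrt{s\log p/n}$ (Example 4.2).
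- Debiased estimators are more accurate in each coordinate, but need further structure on the inverse Jacobian and sparsity below $\sqrt n$ [Belloni et al. (2018), Caner and Kock (2018), Gold, Lederer and Tao (2020)].
- Two-stage selectors assume a sparse first stage, together with an irrepresentable or partial orthogonality condition [Lin, Feng and Li (2015), Zhu (2018), Kelekidou (2025)].
- With data from several environments, Fan et al. (2024) prove selection consistency for the global minimizer of a least squares criterion with a focused regularizer.

We show that (1.2) suffices for (1.1) with a sub-Gaussian design, under singular value and over-identification conditions on the population moments. To our knowledge this is new even when all instruments are valid. For general $g$, the signal condition becomes $d_n\gtrsim\sqrt{\log p/n}+s/n$. The result concerns an explicitly defined estimator, which is also asymptotically normal.

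Two ingredients come from earlier work. Reducing the number of selection errors geometrically over stages is the strategy of Zhang (2013). To avoid the bias of order $s/n$ of a GMM fit [Newey and Smith (2004)], we use stochastic approximation on fresh data [Robbins and Monro (1951)]. Agrawalla, Balasubramanian and Ghosal (2025) used that idea for least squares inference in dimension close to $n$. Other bias corrections are given by Lin et al. (2024), Chang and Kuchibhotla (2026) and Bonhomme et al. (2026). What we add is a way to combine the two ideas with $p\gg n$ and possibly invalid instruments, at no cost in the rates.

Section 2 records necessary conditions for selection. Section 3 defines the estimator, Section 4 states its oracle property, and Section 5 treats computation. Section 6 concludes. The Appendix contains the proofs.

*Notation.* Put $\bar p=\max(p,n)$ and $L=\log\bar p$. The Euclidean and operator norms are written $\|\cdot\|$, and $|\beta|_0$ is the size of the support of $\beta$. A vector in $\mathbb R^{2p}$, such as $V=(V_1^\top,\dots,V_p^\top)^\top$, is viewed as $p$ pairs, and index sets refer to pairs. For an index set $T$, $x_T$ is the subvector on $T$, padded with zeros when the context requires. Submatrices are written $G_{UT}$, with a dot for all indices. We set $\|x\|_{(k)}=\max_{|J|\le k}\|x_J\|$ and $\|Z\|_{\psi_2}=\inf\{t>0:Ee^{Z^2/t^2}\le2\}$. The symbol $\triangle$ denotes symmetric difference, and $g',g''$ are derivatives in the second argument.

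## 2. Necessary conditions for variable selection consistency

### 2.1. Signal strength and sample size

The following benchmark is a version of the lower bounds of Wainwright (2009) and Wang, Wainwright and Ramchandran (2010).

**Proposition 2.1.** *In (1.1), let $X\sim N(0,I_p)$ and $\varepsilon\sim N(0,1)$ be independent, and let $V$ be a function of $X$. Let $\beta_0$ have $s$ entries equal to $2d_n$ and the others zero, with $p\ge\max(s^2,256)$. If some rule satisfies $P(\hat S=S)\ge1/2$ for every such $\beta_0$, then $d_n^2\ge\log p/(16n)$. If also $d_n^2\le D\log p/n$, then $n\ge c(D)\,s\log p$ for a constant $c(D)>0$.*

### 2.2. Local minimizers do not identify the support

The FGMM criterion is a penalty plus a sum, over the $j$ with $\beta_j\neq0$, of weighted squares of the sample moments of $V_j$. Suppose $\beta$ has support $T$ and is a local minimizer among vectors supported on $T$. Suppose also that no pair of sample moments outside $T$ vanishes at $\beta$. Then switching on a new coordinate makes the criterion jump upward. So $\beta$ is a local minimizer in $\mathbb R^p$, whatever $T$ is.

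Fan and Liao treat global minimization under their Assumption 5.1, which bounds the sample criterion from below away from $\beta_0$. That assumption fails in (1.1) when the design matrix has rank $n<p$, since all residuals then vanish on an unbounded affine set. We therefore use a different estimator, and impose identification conditions on the population.

## 3. Multistage focused GMM

### 3.1. Definition

Define
$$\mu(\beta)=E[g(Y,X^\top\beta)V],\qquad b=\mu(\beta_0),\qquad G=E[g'(Y,X^\top\beta_0)VX^\top].$$
Condition (1.3) says that $b_S=0$. For a subsample $\mathcal D$, let $\hat\mu(\beta;\mathcal D)$ and $\hat G(\beta;\mathcal D)$ be the averages over $\mathcal D$ of $g(Y_i,X_i^\top\beta)V_i$ and $g'(Y_i,X_i^\top\beta)V_iX_i^\top$.

The parameter set is $\mathcal B=\{\beta:\|\beta\|\le R\}$. Let $q$ be a bound on $|g''|$, so that $q=0$ in the linear model. Fix a tuning parameter $a\ge1$, and put
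$$\rho_k=\sqrt{kL/n}+qs/n,\qquad 1\le k\le s.$$

**The update.** The basic operation has four inputs: a current set $T$, a bound $k$ on its number of errors, an estimated moment function $m:\mathbb R^p\to\mathbb R^{2p}$, and a region $\Theta$. Let $r=a^3\rho_k$.

Call $(U,\beta)$ *admissible* if $|U\triangle T|\le2k$, $\beta\in\Theta$ and $\operatorname{supp}\beta\subset U$. Call an admissible pair *stable* if $|U\triangle T|\le k$, $\|m_U(\beta)\|\le r$, and
$$\|\beta'-\beta\|\le\sqrt a\,\big(\|m_{U'}(\beta')\|+r\big)\quad\text{for all admissible }(U',\beta')\text{ with }U'\supset U.\tag{3.1}$$
The update picks any stable pair $(U,\beta)$ and returns
$$T^+=\{j:|\beta_j|>a^4\rho_k/\sqrt k\}.\tag{3.2}$$

**The recursion.** To *batch* a sample of size $N$ into $\ell$ parts means to take disjoint subsets $\mathcal I_1,\dots,\mathcal I_\ell$ of sizes
$$n_t=\big\lfloor\tfrac N2\,(\ell^{-1}+2^{t-\ell-1})\big\rfloor.\tag{3.3}$$
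Given a set $T$, a $|T|\times2|T|$ matrix $A$ and a starting value supported on $T$, the recursion is
$$\beta^{(t)}_T=\beta^{(t-1)}_T-A\,\hat\mu_T(\beta^{(t-1)};\mathcal I_t),\qquad\beta^{(t)}_{T^c}=0.\tag{3.4}$$

**Step 1 (pilot).** Take disjoint subsamples $\mathcal D_1,\mathcal D_2,\mathcal D_3$ of size $\lfloor n/3\rfloor$. Apply the update to $(\emptyset,s,\hat\mu(\cdot;\mathcal D_1),\mathcal B)$. Let $\tilde\beta$ be the chosen vector and $T$ the returned set. Put $\hat G=\hat G(\tilde\beta;\mathcal D_2)$ and $k=\lfloor s/2\rfloor$.

**Step 2 (halving).** While $k\ge1$, repeat (a)–(c).

(a) Let $K=\lceil\log_2(s/k)\rceil$ and batch $\mathcal D_3$ into $K+1$ parts. Run (3.4) for $K$ steps from $\tilde\beta_T$, with $A=(\hat G_{TT}^\top\hat G_{TT})^{-1}\hat G_{TT}^\top$. Put $\bar\beta=\beta^{(K)}$ and $z=\hat\mu(\bar\beta;\mathcal I_{K+1})$.

(b) Let $\Pi=I-\hat G_{TT}A$, which is an orthogonal projection. For $w\in\mathbb R^{2|T|}$, set
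$$|w|_{T,k}=\max\big\{\|\Pi w\|_{(k)},\ \|\hat G_{T\cdot}^\top\Pi w\|_{(k)}\big\}.$$
Define $\hat z_{T^c}=z_{T^c}$ and
$$\hat z_T=\arg\min\{\|w\|:|w-z_T|_{T,k}\le a\rho_k\}.\tag{3.5}$$

(c) Apply the update to $(T,k,m,\Theta)$, where $m(\beta)=\hat z+\hat G(\beta-\bar\beta)$ and $\Theta=\{\beta:\|\beta-\bar\beta\|\le a^5\rho_k\}$. Replace $(T,k)$ by $(T^+,\lfloor k/2\rfloor)$.

The last set $T$ is the selected set $\hat S$.

**Step 3 (refit).** Let $T=\hat S$, choose a small $\pi>0$, and put $n_0=\lceil\pi n\rceil$. Split the whole sample anew into $\mathcal D_1',\mathcal D_2',\mathcal D_3'$ of size $n_0$ and a remainder $\mathcal D_4'$. Let $\check\beta$ minimize $\|\hat\mu_T(\beta;\mathcal D_1')\|$ over the $\beta\in\mathcal B$ supported on $T$. Put $\check G=\hat G_{TT}(\check\beta;\mathcal D_2')$ and
$$\hat\Upsilon=\frac1{n_0}\sum_{i\in\mathcal D_2'}\min\{g(Y_i,X_i^\top\check\beta)^2,\pi^{-1/2}\}V_{iT}V_{iT}^\top,\qquad\hat\Omega=(\check G^\top\hat\Upsilon^{-1}\check G)^{-1}.$$
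Batch $\mathcal D_3'$ into $K=\lceil\log_2(sL)\rceil$ parts and set $\mathcal I_{K+1}=\mathcal D_4'$. Run (3.4) from $\check\beta$ with $A=\hat\Omega\check G^\top\hat\Upsilon^{-1}$. The estimator is $\hat\beta=\beta^{(K+1)}$.

All splits are by observation index, and all choices are measurable functions of their inputs. If an operation is undefined, the procedure returns zero.

### 3.2. Rationales behind the construction

*Stability.* A proper subset of $S$ may satisfy its own moment equations. Fan et al. (2024) avoid such solutions by adding a least squares term, which is not suitable when $X_S$ is endogenous. Condition (3.1) instead rejects a set if some enlargement of it fits the moments with very different coefficients.

*Fresh batches.* The noise in (3.4) is a martingale difference sequence. In the linear model, each fixed linear functional of the fit therefore has error of order $n^{-1/2}$, although the Euclidean error has order $\sqrt{s/n}$. In (3.3), the term $\ell^{-1}$ keeps the recursion stable, and the geometric term gives most observations to the last steps.

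*Halving.* At most $(p+1)^k$ sets lie within $k$ errors of $S$. Reusing $\mathcal D_3$ thus costs a union bound of size $\sqrt{kL/n}$, which matches the signal carried by $k$ errors. The noise in $z_T$ has norm of order $\sqrt{s/n}$, which is too large when $k$ is small. Its signal, however, is close to a combination of $O(k)$ columns of $\Pi$ and $\Pi\hat G_{T\cdot}$. Program (3.5) uses this to remove most of the noise.

## 4. Oracle property

Fix constants $\sigma\ge1\ge\kappa>0$, and let $\nu=\lceil64\sigma^6/\kappa^2\rceil$. An index set is *small* if it has at most $2\nu s$ elements. A vector is *sparse* if its support is small.

**Assumption 4.1.** The observations are i.i.d., (1.3) holds, and $\|\varepsilon\|_{\psi_2}\le\sigma$. There is $M\ge1$, which may grow with $n$, such that for all sparse unit vectors $u,v$, both $Z=X^\top u$ and $Z=V^\top v$ satisfy
$$EZ^8\le\sigma^8,\qquad\|Z\|_{\psi_2}\le\sigma M.$$

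For a sub-Gaussian design, $M=O(1)$. If only the individual coordinates are uniformly sub-Gaussian, the triangle inequality gives $M=O(\sqrt s)$.

**Assumption 4.2.** The function $g$ is twice differentiable in its second argument, with $|g'|\le\sigma$ and $|g''|\le q\le\sigma$.

This is Assumption 4.4 of Fan and Liao. It covers the linear, logit and probit models.

**Assumption 4.3.** We have $\|\beta_0\|+1\le R\le\bar p$. For every small $T$ and every $\beta\in\mathcal B$ supported on $T$:

(i) the smallest singular value of $G_{TT}$ is at least $\kappa$;

(ii) $\|\mu_T(\beta)-b_T\|\ge\kappa\|\beta-\beta_0\|$ if $T\supset S$;

(iii) $\|\mu_T(\beta)\|\ge\kappa\|b_T\|$.

Part (i) extends the relevance condition of Fan and Liao from $S$ to all small sets. Part (ii) follows from (i) when $q=0$. Part (iii) is the over-identification condition: no choice of coefficients can hide an invalid instrument. It is an analogue of the identification condition of Fan et al. (2024), and it holds automatically when $b=0$. For a linear model with valid instruments, only (i) remains.

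Let $\Upsilon=E[\varepsilon^2V_SV_S^\top]$ and $\Omega=(G_{SS}^\top\Upsilon^{-1}G_{SS})^{-1}$.

**Theorem 4.1.** *There is $a_0=a_0(\sigma,\kappa)$ with the following property. Suppose Assumptions 4.1–4.3 hold, $a\ge a_0$, and*
$$n\ge a^{22}M^2sL,\qquad d_n\ge a^4\Big(\sqrt{\frac Ln}+\frac{qs}n\Big).\tag{4.1}$$

*(i) Then $P(\hat S=S)\ge1-1/\bar p$.*

*(ii) Suppose also that $\lambda_{\min}(\Upsilon)\ge\kappa$, and that $\pi=\pi_n\to0$ with $\pi^3\ge M^2sL/n+qs/\sqrt n$. Then $\|\hat\Omega-\Omega\|=o_p(1)$, and for any deterministic sequence of unit vectors $\alpha\in\mathbb R^{|S|}$,*
$$\sqrt n\,\alpha^\top\Omega^{-1/2}(\hat\beta_S-\beta_{0S})\to^dN(0,1).$$

The table compares the rates for fixed $a$ and $p\ge n$.

| Result | Sample size for selection | Minimal signal | Normal limit |
|---|---|---|---|
| Fan and Liao | $n\gg s^3\log p$ | $s\sqrt{\log p/n}+s^3\log s/n$ | $n\gg s^3\log p$ |
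| Linear, $M=O(1)$ | $n\gtrsim s\log p$ | $\sqrt{\log p/n}$ | $n\gg s\log p$ |
| General $g$, $M=O(1)$ | $n\gtrsim s\log p$ | $\sqrt{\log p/n}+s/n$ | $n\gg s\log p+s^2$ |
| General $g$, $M=O(\sqrt s)$ | $n\gtrsim s^2\log p$ | $\sqrt{\log p/n}$ | $n\gg s^2\log p$ |

The selection conditions in the linear case match Proposition 2.1. In nonlinear models, the signal condition has the same order whenever $s^2\lesssim n\log p$.

**Remark 4.1.** The matrix $\Omega$ is the variance of optimally weighted GMM with known $S$ [Hansen (1982)]. It is never larger than the variance of FGMM, which uses diagonal weights.

**Remark 4.2.** Our regularity conditions are not implied by those of Fan and Liao. We assume sub-Gaussian coordinates and bounded moments of sparse linear combinations. We also impose identification on sets other than $S$, because the estimator must find $S$ from the data (see Section 2.2).

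**Remark 4.3.** Steps 1 and 2 do not use $\sigma$, $\kappa$ or $M$. If these are unknown, $a$ may be taken to diverge arbitrarily slowly. The powers of $a$ have not been optimized.

**Example 4.1 (No external instruments).** In (1.1), let $X\sim N(0,I_p)$, let $F_j=X_j$, and let $H_j$ be $\cos X_j$ standardized. Take
$$\varepsilon=\varepsilon_0+\sum_{j\notin S}c_j(F_j+H_j),$$
where $c_S=0$, $\|c\|\le1$, and $\varepsilon_0\sim N(0,1)$ is independent of $X$. Then $\mu_j(\beta)=(c_j+\beta_{0j}-\beta_j,\ c_j)^\top$. The assumptions hold with $M=1$, $\kappa=2^{-1/2}$ and an absolute constant $\sigma$.

Here every unimportant regressor may be endogenous, and least squares targets $\beta_0+c$. Moreover, $\beta_{0T}$ solves its own focused equations for every $T\subset S$. Theorem 4.1 still applies. The case $c=0$ is the model of Proposition 2.1.

**Example 4.2 (Small sensitivity).** Let $W\sim N(0,I_p)$ be independent of $\varepsilon\sim N(0,1)$, and form $V$ from $W$ as above. Let $S=\{1,\dots,s\}$, let $e_1$ be the first coordinate vector, and let $w$ be the unit vector with equal positive entries on $\{2,\dots,s\}$. Put $X=(I+we_1^\top/2)W+\varepsilon u$ with $\|u\|\le1$.

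The assumptions hold with $M=1$ and $\kappa=1/2$. However, $\Delta=w-e_1/2$ is supported on $S$ and satisfies $\|\Delta\|_\infty\ge1/2$ and $\|G\Delta\|_\infty=(s-1)^{-1/2}$. The $\ell_\infty$ sensitivity is therefore $O(s^{-1/2})$, and guarantees based on it lose a factor $\sqrt s$ relative to (4.1).

## 5. Implementation

Finding a stable pair is a combinatorial problem. When all instruments are valid, this search can be replaced by the program
$$\min_{\beta\in\mathbb R^p}\|\beta_{T^c}\|_1\quad\text{subject to}\quad\|m_T(\beta)\|^2+\|m_{T^c}(\beta)\|_{(k)}^2\le r^2,\tag{5.1}$$
whose solution is then thresholded as in (3.2).

**Theorem 5.1.** *Suppose $b=0$. Theorem 4.1 remains true if (5.1) is used in every update of Step 2. If $q=0$, it may also be used in Step 1.*

For affine $m$, both (3.5) and (5.1) are second-order cone programs of polynomial size. In the linear model with valid instruments, the whole procedure thus needs at most $2\log_2s+2$ such programs, counting the one for $\check\beta$, and matrix algebra. In nonlinear models with valid instruments, only the starting values $\tilde\beta$ and $\check\beta$ require nonconvex optimization.

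## 6. Conclusion and discussion

Under Assumptions 4.1–4.3 with $M=O(1)$, endogeneity does not change the order of the sample size or of the signal needed for selection in a linear model.

Two questions remain open. We do not know whether the term $qs/n$ is necessary when $g$ has only two bounded derivatives. With more smoothness, the results of Lin et al. (2024) suggest that it can be reduced. We also give no polynomial-time algorithm for $b\ne0$. Gu et al. (2025) establish computational limits for a related invariance problem.

## Appendix A. Proof for Section 2

*Proof of Proposition 2.1.* Let $k\in\{1,s\}$. Fix $s-k$ elements of $S$ and draw the other $k$ uniformly. There are $\binom{p-s+k}{k}\ge p^{k/2}$ possibilities. After subtracting the known part, each response has variance $1+4kd_n^2$. The mutual information between $S$ and the data is therefore at most $\frac n2\log(1+4kd_n^2)$. Fano's inequality gives
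$$n\log(1+4kd_n^2)\ge\tfrac k2\log p-2\log2\ge\tfrac k4\log p.$$
The case $k=1$ gives the first claim. The case $k=s$ shows that $y=s\log p/n$ satisfies $y\le4\log(1+4Dy)$, so $y$ is bounded in terms of $D$. ∎

## Appendix B. General results

From now on, $C$ denotes a constant that depends only on $(\sigma,\kappa)$, and never on $a$. We take $a_0$ large relative to the finitely many such constants that appear. Put
$$\delta_0=\sqrt{sL/n},\qquad\delta=M\delta_0.$$
Condition (4.1) gives $\delta_0\le\delta\le a^{-11}$ and $\rho_k\le2\delta_0$.

For a $2p\times p$ matrix $\Psi$, let $\|\Psi\|_{\rm sp}$ be the maximum of $\|\Psi_{UT}\|$ over small $U,T$. Define the Taylor remainder
$$\zeta(\beta)=\mu(\beta)-b-G(\beta-\beta_0).$$

### B.1. Concentration

Suppose $EZ^4\le w^4$ and $Ee^{|Z|/h}\le2$. For $|\lambda|\le1/(2h)$, the Cauchy–Schwarz inequality gives
$$Ee^{\lambda Z}\le1+\lambda EZ+\tfrac12\lambda^2E[Z^2e^{|\lambda Z|}]\le e^{\lambda EZ+\lambda^2w^2}.\tag{B.1}$$
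Hence, with probability at least $1-2e^{-x}$, an average of $N$ independent copies of $Z$ differs from its mean by at most
$$C\big(w\sqrt{x/N}+hx/N\big).\tag{B.2}$$
If $|Z|\le|Z_1Z_2|$, we may take $w=(EZ_1^8\,EZ_2^8)^{1/8}$ and $h=\|Z_1\|_{\psi_2}\|Z_2\|_{\psi_2}$.

We also use the standard fact that the unit sphere or ball of $\mathbb R^d$ has an $\epsilon$-net of size at most $(1+2/\epsilon)^d$. Maximizing over a $1/2$-net determines a vector norm within a factor of 2. Nets with $\epsilon=1/4$ do the same for an operator norm.

**Lemma B.1.** *Let $\mathcal D$ be a subsample of size $N$, and put $\delta_N=M\sqrt{sL/N}$.*

*(i) We have $\|G\|_{\rm sp}\le\sigma^3$. If $U$ is small and $|\beta|_0\le4s$, then $\|\zeta_U(\beta)\|\le Cq\|\beta-\beta_0\|^2$.*

*(ii) If $\delta_N\le1$, then with probability at least $1-2\bar p^{-2}$, for all small $U$ and all $\beta\in\mathcal B$ with $|\beta|_0\le2s$,*
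$$\|\hat\mu_U(\beta;\mathcal D)-\mu_U(\beta)\|\le C\sqrt{sL/N}+C\delta_N\|\beta-\beta_0\|.$$

*(iii) Fix $\beta$ with $|\beta|_0\le s$, or any $\beta$ if $q=0$. If $\delta_N\le1$, then with probability at least $1-\bar p^{-2}$,*
$$\|\hat G(\beta;\mathcal D)-G\|_{\rm sp}\le C\delta_N+Cq\|\beta-\beta_0\|.$$

*(iv) Fix $\beta$ with $|\beta|_0\le2s$ and $\|\beta-\beta_0\|\le1/M$, and let $\xi=\hat\mu(\beta;\mathcal D)-\mu(\beta)$. For sparse $v$, we have $E(v^\top\xi)^2\le C\|v\|^2/N$ and*
$$Ee^{v^\top\xi}\le e^{C\|v\|^2/N}\qquad\text{if }\|v\|\le N/(CM).$$
*If $U$ is a fixed small set and $M^2(s+x)\le N$, then $\|\xi_U\|\le C\sqrt{(s+x)/N}$ with probability at least $1-e^{-x}$.*

*Proof.* Write $\Delta=\beta-\beta_0$, and let $u,v$ be sparse unit vectors.

(i) We have $|v^\top Gu|\le\sigma E|V^\top v||X^\top u|$ and $|v^\top\zeta(\beta)|\le\frac q2E[(X^\top\Delta)^2|V^\top v|]$. Now apply Hölder's inequality.

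(ii) Split $g(Y,X^\top\beta)V^\top v$ into $\varepsilon V^\top v$ and a term bounded by $\sigma|X^\top\Delta||V^\top v|$. Bound (B.2) applies to the first with $(w,h)=(C,CM)$, and to the second with $(w,h)=(C\|\Delta\|,CM^2\|\Delta\|)$. With $x=CsL$, this gives the claimed bound for fixed $(\beta,v)$.

Take a union bound over supports, over $1/2$-nets for $v$, and over $\bar p^{-4}$-nets for $\beta$. Since $R\le\bar p$, there are at most $e^{CsL}$ choices. The map $\hat\mu$ has Lipschitz constant at most $\sigma N^{-1}\sum_i\|V_i\|\|X_i\|$, whose mean is at most $2\sigma^3p$. By Markov's inequality, both $\hat\mu$ and $\mu$ are $C\bar p^3$-Lipschitz with probability at least $1-\bar p^{-2}$. The discretization error is then at most $C/\bar p\le C\sqrt{sL/N}$.

(iii) Apply (B.2) to $g'(Y,X^\top\beta)(V^\top v)(X^\top u)$ with $(w,h)=(C,CM^2)$ and $x=CsL$, and take a union bound over supports and nets. The bias is at most $qE|X^\top\Delta||V^\top v||X^\top u|\le Cq\|\Delta\|$.

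(iv) Here $\|g(Y,X^\top\beta)\|_{\psi_2}\le\sigma+\sigma^2M\|\Delta\|\le C$. So (B.1) and (B.2) apply with $(w,h)=(C,CM)$. For the last claim, use a $1/2$-net on $U$. ∎

### B.2. The update

Call the input $(T,k,m,\Theta)$ *accurate with shift* $\eta\in\mathbb R^p$ if $|T\triangle S|\le k\le s$, $\|\eta\|_{(k)}\le r$, and the following hold.

**(A1)** $\beta_0+\eta_U\in\Theta$ whenever $U\supset S$ and $|U\triangle T|\le2k$.

**(A2)** For every admissible $(U,\beta)$, the vector $\gamma=\beta-\eta_U$ lies in $\mathcal B$, and
$$\|m_U(\beta)-\mu_U(\gamma)\|\le r+\|\gamma-\beta_0\|/a.$$

**Lemma B.2.** *For an accurate input, a stable pair exists. Every stable pair satisfies*
$$\|\beta-\eta_U-\beta_0\|+\|b_U\|\le C\sqrt a\,r.$$

*Proof.* We first show that $(S,\beta_0+\eta_S)$ is stable. It is admissible by (A1), and $\|m_S(\beta_0+\eta_S)\|\le r$ by (A2) and $b_S=0$.

Let $(U',\beta')$ be admissible with $U'\supset S$, and put $\gamma'=\beta'-\eta_{U'}$. Assumption 4.3(ii), (iii) and (A2) give
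$$\kappa\|\gamma'-\beta_0\|\le\|\mu_{U'}(\gamma')\|+\|b_{U'}\|\le\frac2\kappa\Big(\|m_{U'}(\beta')\|+r+\frac{\|\gamma'-\beta_0\|}a\Big).$$
For $a\ge4/\kappa^2$, it follows that $\|\gamma'-\beta_0\|\le4\kappa^{-2}(\|m_{U'}(\beta')\|+r)$. Since $|U'\setminus S|\le3k$, we have $\|\eta_{U'\setminus S}\|\le2r$. Thus (3.1) holds once $\sqrt a\ge6/\kappa^2$.

Now let $(U,\beta)$ be any stable pair, and put $e=\|\beta-\eta_U-\beta_0\|$. By Assumption 4.3(iii) and (A2),
$$\kappa\|b_U\|\le2r+e/a.\tag{B.3}$$
Take $U'=U\cup S$ and $\beta'=\beta_0+\eta_{U'}$. This pair is admissible, and (A2) gives $\|m_{U'}(\beta')\|\le\|b_U\|+r$. Since $|U'\setminus U|\le2k$, condition (3.1) yields
$$e\le\|\beta'-\beta\|+2r\le\sqrt a\,(\|b_U\|+2r)+2r\le C\sqrt a\,r+\frac{e}{\kappa\sqrt a}.$$
Hence $e\le C\sqrt a\,r$, and (B.3) bounds $\|b_U\|$. ∎

For $k\ge1$, call a set $T$ *$k$-good* if
$$|T\triangle S|\le k\qquad\text{and}\qquad\|\beta_{0T^c}\|+\|b_T\|\le a^4\rho_k.$$
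The only $0$-good set is, by definition, $S$.

**Lemma B.3.** *Suppose $\beta$ is supported on $U$ and*
$$\|\beta-\beta_0\|_{(k)}+\|b_U\|\le Ca^{7/2}\rho_k.\tag{B.4}$$
*Then the set $T^+$ in (3.2) is $\lfloor k/2\rfloor$-good. In particular, the update of an accurate input is $\lfloor k/2\rfloor$-good.*

*Proof.* Let $\tau=a^4\rho_k/\sqrt k$, so that $\tau\le a^4\rho_1\le d_n$. Every $j\in T^+\triangle S$ satisfies $|\beta_j-\beta_{0j}|\ge\tau$. If there were more than $k/2$ such indices, then $\|\beta-\beta_0\|_{(k)}\ge a^4\rho_k/\sqrt2$, contradicting (B.4). Hence $|T^+\triangle S|\le\lfloor k/2\rfloor$, which settles the case $k=1$.

For $j\in S\setminus T^+$, we have $|\beta_j|\le|\beta_{0j}|/2$, and so $|\beta_{0j}|\le2|\beta_j-\beta_{0j}|$. Also $T^+\subset U$. For $k\ge2$ we have $\rho_k\le\sqrt3\rho_{\lfloor k/2\rfloor}$, and therefore
$$\|\beta_{0(T^+)^c}\|+\|b_{T^+}\|\le2Ca^{7/2}\rho_k\le a^4\rho_{\lfloor k/2\rfloor}.$$
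The last claim holds because Lemma B.2 and $\|\eta\|_{(k)}\le r$ imply (B.4). ∎

## Appendix C. Proofs for Section 4

### C.1. The pilot

On the event of Lemma B.1(ii) for $\mathcal D_1$, the input of Step 1 is accurate with shift zero. By Lemmas B.2 and B.3, the returned set is $\lfloor s/2\rfloor$-good and $\|\tilde\beta-\beta_0\|\le Ca^{7/2}\delta_0$.

Apply Lemma B.1(iii) to $\mathcal D_2$, conditionally on $\mathcal D_1$. With probability at least $1-3\bar p^{-2}$, the conclusions above hold and
$$\|\tilde\beta-\beta_0\|\le a^4\delta_0,\qquad\|\hat G-G\|_{\rm sp}\le a^4\delta.\tag{C.1}$$
In Sections C.2 and C.3, we condition on such an outcome of $(\mathcal D_1,\mathcal D_2)$.

### C.2. The recursion on a fixed set

Fix $1\le k\le s/2$ and a $k$-good set $T$, and write $\rho=\rho_k$. Consider Step 2(a) run on this fixed $(T,k)$. If $T$ is empty, the terms indexed by $T$ are absent.

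By (C.1) and Assumption 4.3(i), $\|A\|\le2/\kappa$. The matrix $B=I-AG_{TT}=A(\hat G-G)_{TT}$ satisfies
$$\|B\|\le Ca^4\delta\le1/16.$$
Let $\beta^*$ be supported on $T$, with
$$\beta^*_T=\beta_{0T}-(I-B)^{-1}A(b_T-G_{T\cdot}\beta_{0T^c}),$$
and put $z^*=b+G(\beta^*-\beta_0)$. Then
$$Az_T^*=0,\qquad\|\beta^*-\beta_0\|\le Ca^4\rho.\tag{C.2}$$

**Lemma C.1.** *Fix a unit vector $\alpha\in\mathbb R^p$ and a sparse unit vector $v\in\mathbb R^{2p}$. With probability at least $1-\bar p^{-6k}$,*
$$|\alpha^\top(\bar\beta-\beta^*)|+|v^\top(z-z^*)|\le C\rho.$$

*Proof.* Put $x=7kL$, $\omega=\sqrt{(s+kL)/n}$ and $e_t=\beta^{(t)}-\beta^*$. For $t\le K+1$, define the martingale differences
$$\xi_t=\big\{\hat\mu(\beta^{(t-1)};\mathcal I_t)-\mu(\beta^{(t-1)})\big\}\,1\{\|\beta^{(t-1)}-\beta_0\|\le1/M\}.\tag{C.3}$$

*Size of the noise.* By (3.3), $n_t\ge C^{-1}n\max\{(K+1)^{-1},2^{t-K}\}$. Since $K+1\le2+\log_2(s/k)$, we have $(K+1)k\le3s$ and $K+1\le CL$. Thus $(K+1)(s+x)\le CsL$, which implies $M^2(s+x)\le n_t$.

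Apply Lemma B.1(iv) conditionally on the earlier batches. With probability at least $1-Ke^{-x}$,
$$\|\xi_{tT}\|\le C\min\{\delta_0,2^{(K-t)/2}\omega\}\qquad\text{for all }t\le K.\tag{C.4}$$

*Size of the iterates.* On the event (C.4), we show by induction that $\|e_t\|\le a^5\delta_0$ for $t\le K$. For $t=0$, this follows from (C.1) and (C.2). If it holds for $t-1$, then $\|\beta^{(t-1)}-\beta_0\|\le2a^5\delta_0\le1/M$. The indicator in (C.3) then equals one, and (C.2) gives
$$e_t=Be_{t-1}-A\xi_{tT}-A\zeta_T(\beta^{(t-1)}).\tag{C.5}$$
By Lemma B.1(i), the last term has norm at most $C\|e_{t-1}\|^2+Ca^8\rho^2\le\|e_{t-1}\|/16+\rho$. Since $\rho\le C\min(\delta_0,\omega)$,
$$\|e_t\|\le\|e_{t-1}\|/8+C\min\{\delta_0,2^{(K-t)/2}\omega\}.$$
This completes the induction. Iterating the same inequality gives
$$\|e_t\|\le8^{-t}a^5\delta_0+C2^{(K-t)/2}\omega.$$
Now $\delta_0\le2^{K/2}\rho$, $a^{10}\delta_0\le1$ and $q\omega^2\le C\rho$. Consequently, for $0\le t\le K$,
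$$q\|\beta^{(t)}-\beta_0\|^2\le C\big(64^{-t}a^{10}\delta_0^2+2^{K-t}q\omega^2+a^8\rho^2\big)\le C2^{K-t}\rho.\tag{C.6}$$

*A fixed direction.* On the event (C.4), identity (C.5) gives
$$\alpha^\top e_K=\alpha_T^\top B^Ke_0-\sum_{t=1}^K\alpha_T^\top B^{K-t}A\zeta_T(\beta^{(t-1)})-\sum_{t=1}^K\alpha_T^\top B^{K-t}A\xi_{tT}.$$
In absolute value, the first term is at most $Ca^4\delta\,16^{1-K}a^5\delta_0\le C\rho$. By (C.6), the second is at most $C\sum_t16^{t-K}2^{K-t}\rho\le C\rho$.

Call the last sum $Z$. We bound it without restricting to (C.4). Conditioning successively and using Lemma B.1(iv), we obtain, for $|\lambda|\le n/(CM)$,
$$Ee^{\lambda Z}\le\exp\Big(C\lambda^2\sum_t256^{t-K}/n_t\Big)\le e^{C\lambda^2/n}.$$
The choices $\lambda=\pm\sqrt{nx}$ are allowed, since $M\sqrt{x/n}\le3\delta$. They give $|Z|\le C\sqrt{x/n}\le C\rho$ with probability at least $1-2e^{-x}$.

Finally, on (C.4),
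$$z-z^*=Ge_K+\zeta(\bar\beta)+\xi_{K+1}.$$
Bound $v^\top Ge_K$ by the argument just given, with the direction $G_{\cdot T}^\top v$, whose norm is at most $\sigma^3$. Bound $v^\top\zeta(\bar\beta)$ by (C.6). Lemma B.1(iv) gives $|v^\top\xi_{K+1}|\le C\rho$ with probability at least $1-2e^{-x}$. The total failure probability is at most $(K+6)e^{-x}\le\bar p^{-6k}$. ∎

### C.3. Proof of Theorem 4.1: Part (i)

*A uniform event.* For each $k\le s/2$, each $k$-good $T$ and each $J$ with $|J|\le k$, take $1/2$-nets of the unit vectors $\alpha\in\mathbb R^p$ and $w\in\mathbb R^{2p}$ supported on $J$. Apply Lemma C.1 to these $\alpha$, and to the directions
$$v=w,\qquad v=\Pi w\ \ (\text{when }J\subset T),\qquad v=\Pi\hat G_{T\cdot}\alpha.$$
These directions are sparse, have norm at most $2\sigma^3$, and do not depend on $\mathcal D_3$.

For each $k$, there are at most $4\cdot25^k(p+1)^{2k}\le\bar p^{3k}$ applications. Hence, outside an event of probability at most $\sum_k\bar p^{-3k}\le\bar p^{-2}$,
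$$\|\bar\beta-\beta^*\|_{(k)}+\|z-z^*\|_{(k)}+|z_T-z_T^*|_{T,k}\le C\rho_k\tag{C.7}$$
for all $k\le s/2$ and all $k$-good $T$ simultaneously. We work on this event, fix such a pair $(T,k)$, and write $\rho=\rho_k$.

*The effect of (3.5).* Since $Az_T^*=0$, we have $z_T^*=\Pi z_T^*$. Since $\Pi\hat G_{TT}=0$, it follows that
$$z_T^*=\Pi b_T-\Pi\hat G_{T\cdot}\beta_{0T^c}+f,\qquad f=\Pi(G-\hat G)_{T\cdot}(\beta^*-\beta_0).$$
By (C.1) and (C.2), $\|f\|\le Ca^8\delta\rho\le\rho$.

Put $h=z_T^*-\hat z_T$. By (C.7), $z_T^*$ is feasible in (3.5). Hence $|h|_{T,k}\le2a\rho$ and $\|z_T^*-h\|\le\|z_T^*\|$. The vectors $b_T$ and $\beta_{0T^c}$ are supported on $T\setminus S$ and $S\setminus T$, each of size at most $k$. Therefore
$$\|h\|^2\le2h^\top z_T^*\le2\big(\|b_T\|+\|\beta_{0T^c}\|\big)|h|_{T,k}+2\rho\|h\|\le4a^5\rho^2+2\rho\|h\|.$$
Thus $\|h\|\le4a^{5/2}\rho$. Together with (C.7), this gives
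$$\|(\hat z-z^*)_U\|\le Ca^{5/2}\rho\qquad\text{whenever }|U\triangle T|\le2k.\tag{C.8}$$

*The input of Step 2(c) is accurate.* Take the shift $\eta=\bar\beta-\beta^*$, which is supported on $T$. By (C.7), $\|\eta\|_{(k)}\le C\rho\le r$. Let $|U\triangle T|\le2k$, so that $\|\eta_{T\setminus U}\|\le C\rho$. Then
$$\|\beta_0+\eta_U-\bar\beta\|=\|\beta_0-\beta^*-\eta_{T\setminus U}\|\le Ca^4\rho\le a^5\rho,$$
which proves (A1).

For admissible $(U,\beta)$, we have $\gamma=\beta-\eta_U=\beta^*+(\beta-\bar\beta)+\eta_{T\setminus U}$. Thus $\|\gamma-\beta_0\|\le2a^5\rho\le1$, and $\gamma\in\mathcal B$. Moreover,
$$m(\beta)-\mu(\gamma)=(\hat z-z^*)+(\hat G-G)(\beta-\bar\beta)-G\eta_{T\setminus U}-\zeta(\gamma).$$
By (C.8), (C.1) and Lemma B.1(i), the norm of this vector on $U$ is at most
$$Ca^{5/2}\rho+a^9\delta\rho+C\rho+Ca^{10}\rho^2\le a^3\rho=r.$$
This proves (A2).

*Conclusion.* By Lemma B.3, each pass of Step 2 turns a $k$-good set into a $\lfloor k/2\rfloor$-good set. This applies to the random sets visited by the procedure, because (C.7) holds for all good sets at once. The pilot set is $\lfloor s/2\rfloor$-good, so the last set is $S$. The total failure probability is at most $4\bar p^{-2}\le1/\bar p$. ∎

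### C.4. Proof of Theorem 4.1: Part (ii)

On the event $\{\hat S=S\}$, the output equals that of Step 3 run with the deterministic set $T=S$. By part (i), it suffices to study the latter, without conditioning on $\hat S$. The condition on $\pi$ gives
$$M\sqrt{sL/n_0}\le\pi,\qquad qs/n_0\le\pi^2/\sqrt n.$$
The eigenvalues of $\Upsilon$ and $\Omega$ lie in $[1/C,C]$.

*Starting values.* The bounds in this paragraph hold with probability tending to one. Since $\check\beta$ is a minimizer, Assumption 4.3(ii) and Lemma B.1(ii) give
$$\kappa\|\check\beta-\beta_0\|\le C\sqrt{sL/n_0}+C\pi\|\check\beta-\beta_0\|.$$
Hence $\|\check\beta-\beta_0\|\le C\sqrt{sL/n_0}\le C\pi/M$. Lemma B.1(iii) then gives $\|\check G-G_{SS}\|\le C\pi$.

Given $\mathcal D_1'$, apply (B.2) to $v^\top\hat\Upsilon v$ with $(w,h)=(C\pi^{-1/2},C\pi^{-1/2}M^2)$ and $x=CsL$. A net argument shows that $\hat\Upsilon$ is within $C\pi^{1/2}$ of its conditional mean. With $\check g=g(Y,X^\top\check\beta)$, we have
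$$|\min(\check g^2,\pi^{-1/2})-\varepsilon^2|\le|\check g^2-\varepsilon^2|+\pi^{1/2}\varepsilon^4.$$
By Hölder's inequality, that mean is therefore within $C\pi^{1/2}$ of $\Upsilon$.

Put $A_0=\Omega G_{SS}^\top\Upsilon^{-1}$ and $B=I-AG_{SS}=A(\check G-G_{SS})$. It follows that
$$\|\hat\Omega-\Omega\|+\|A-A_0\|\le C\pi^{1/2},\qquad\|B\|\le C\pi\le1/16.$$
We condition on an outcome of $(\mathcal D_1',\mathcal D_2')$ for which these bounds hold.

*The iterates.* Put $e_t=\beta^{(t)}-\beta_0$, and define $\xi_t$ by (C.3). Let $x=s+2\log K$, so that $K(s+x)\le CsL$. By Lemma B.1(iv), with probability at least $1-1/K\to1$,
$$\max_{t\le K}\|\xi_{tS}\|\le C\sqrt{sL/n_0}\le C\pi/M.$$
On this event, the induction in Lemma C.1 applies with $\beta^*=\beta_0$. For $1\le t\le K$, it gives $\|e_t\|\le\|e_{t-1}\|/8+C\|\xi_{tS}\|$ and $\|e_t\|\le C\pi/M$. Thus (C.5) holds for $t\le K+1$, and for $t\le K$,
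$$\|e_t\|\le\Lambda_t:=8^{-t}\|e_0\|+C\sum_{j=1}^t8^{j-t}\|\xi_{jS}\|.$$
We have $\|e_0\|^2\le C2^K/n_0$ and $E\|\xi_{jS}\|^2\le Cs2^{K-j}/n_0$. Minkowski's inequality therefore gives $E\Lambda_t^2\le Cs2^{K-t}/n_0$.

*Expansion.* For a unit vector $\alpha$, (C.5) yields
$$\alpha^\top e_{K+1}=\alpha^\top B^{K+1}e_0-\sum_{t=1}^K\alpha^\top B^{K+1-t}A\xi_{tS}-\sum_{t=0}^K\alpha^\top B^{K-t}A\zeta_S(\beta^{(t)})-\alpha^\top A\xi_{K+1,S}.$$
The first three terms are $o_p(n^{-1/2})$:

- The first is $O(\pi/\sqrt{n_0})=O(\sqrt{\pi/n})$.
- The second is a martingale with variance at most $C\pi^2\sum_t256^{t-K}2^{K-t}/n_0\le C\pi/n$.
- The third is bounded by $Cq\sum_t16^{t-K}\Lambda_t^2=O_p(qs/n_0)=O_p(\pi^2/\sqrt n)$.

Let $n'=n-3n_0$, so that $n'/n\to1$, and let $\bar\xi$ be the average of $\varepsilon_iV_{iS}$ over $\mathcal D_4'$. Given the earlier subsamples, and on the event above, $\alpha^\top(A\xi_{K+1,S}-A_0\bar\xi)$ has mean zero and variance at most
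$$C(\|e_K\|^2+\|A-A_0\|^2)/n'=o(1/n).$$
Consequently,
$$\sqrt n\,\alpha^\top(\hat\beta_S-\beta_{0S})=-\sqrt{n'}\,\alpha^\top A_0\bar\xi+o_p(1).$$
The same holds with $\Omega^{-1/2}\alpha$ in place of $\alpha$, because its norm is bounded. The summands $\alpha^\top\Omega^{-1/2}A_0V_{iS}\varepsilon_i$ have mean zero, variance one and bounded fourth moments. Lyapunov's central limit theorem completes the proof. ∎

## Appendix D. Proof for Section 5

*Proof of Theorem 5.1.* Consider an accurate input whose shift $\eta$ is supported on $T$. Suppose $m$ is affine, with a slope $\Psi$ satisfying $\|\Psi-G\|_{\rm sp}\le\kappa/2$. Put $\beta^\circ=\beta_0+\eta$. We claim that (5.1) has a solution, and that every solution satisfies
$$\|\beta-\beta^\circ\|\le Cr.\tag{D.1}$$

For $|J|\le k$ and $U=T\cup S\cup J$, the pair $(U,\beta^\circ)$ is admissible by (A1). Since $b=0$, (A2) gives $\|m_U(\beta^\circ)\|\le r$. Hence $\beta^\circ$ is feasible.

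Let $\beta$ be feasible with $\|\beta_{T^c}\|_1\le\|\beta^\circ_{T^c}\|_1$, and put $\Delta=\beta-\beta^\circ$. Then
$$\|\Delta_{(T\cup S)^c}\|_1\le\|\Delta_{S\setminus T}\|_1\le\sqrt k\,\|\Delta_{S\setminus T}\|.$$
Following Candès and Tao (2007), split $(T\cup S)^c$ into blocks $J_1,J_2,\dots$ of size $\nu k$, the last possibly smaller, in decreasing order of $|\Delta_j|$. The set $U=T\cup S\cup J_1$ is small, and
$$\sum_{i\ge2}\|\Delta_{J_i}\|\le\frac{\|\Delta_{(T\cup S)^c}\|_1}{\sqrt{\nu k}}\le\frac{\|\Delta_U\|}{\sqrt\nu}.$$
Both vectors are feasible and $|U\setminus T|\le(\nu+1)k$, so $\|(\Psi\Delta)_U\|\le2\sqrt{\nu+1}\,r$. Using Assumption 4.3(i), $\|\Psi\|_{\rm sp}\le2\sigma^3$ and $\sqrt\nu\ge8\sigma^3/\kappa$, we obtain
$$\frac\kappa2\|\Delta_U\|\le\|\Psi_{UU}\Delta_U\|\le2\sqrt{\nu+1}\,r+\frac\kappa4\|\Delta_U\|.$$
Thus $\|\Delta\|\le2\|\Delta_U\|\le Cr$. The set of such $\beta$ is therefore compact, so a solution exists and satisfies (D.1).

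Since $b=0$ and $\|\eta\|_{(k)}\le r$, (D.1) implies (B.4). By (C.1) and Section C.3, the inputs in Step 2 have the properties assumed above. Hence (D.1) can replace Lemma B.2 there.

If $q=0$, the input of Step 1 is also affine, with shift zero. By Lemma B.1(iii), its slope is within $\kappa/2$ of $G$ in $\|\cdot\|_{\rm sp}$, outside an event of probability $\bar p^{-2}$. Then (D.1) gives the conclusions of Section C.1. The total failure probability is at most $5\bar p^{-2}\le1/\bar p$, and the proof of part (ii) is unchanged. ∎
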